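\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Neumann heat traces in convex sets]{A short proof of the uniform two-term bound for Neumann heat traces in convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the bound of Frank and Larson for the Neumann heat trace of a convex domain, and obtain a remainder of optimal order. The Neumann heat kernel is shown to dominate the kernel of a supporting half-space, and conservation of heat turns this lower bound into a matching upper bound. A single argument covers all points of the domain and all times.
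\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

\subsection{Bounds on the heat trace}

Throughout, $d\geq 2$ and $\Omega\subset\R^d$ is a nonempty, bounded, open and convex set. We write $-\Delta_\Omega$ for its Neumann Laplacian, the self-adjoint operator in $L^2(\Omega)$ with form $\int_\Omega|\nabla u|^2\,dx$ and form domain $H^1(\Omega)$. The distance to the boundary, the inradius and the perimeter are denoted by
$$
d_\Omega(x):=\dist(x,\Omega^c)\,,\qquad r:=\sup_{x\in\Omega}d_\Omega(x)\,,\qquad P:=\Haus^{d-1}(\partial\Omega)\,.
$$
This paper concerns the remainder in the two-term expansion of the heat trace,
$$
\mathcal R_\Omega(t):=(4\pi t)^{d/2}\Tr(e^{t\Delta_\Omega})-|\Omega|-\frac{\sqrt{\pi t}}{2}\,P\,.
$$
Brown \cite{Brown} showed that $\mathcal R_\Omega(t)=o(\sqrt t)$ as $t\to0$, in fact for every bounded Lipschitz domain. For convex sets, Frank and Larson proved the following uniform estimate, which enters their bounds for Riesz means in \cite{FLRiesz}.

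\begin{theorem}[{\cite[Theorem 1.2]{FL}}]\label{thm:FL}
For every $\epsilon>0$ and $t>0$,
$$
|\mathcal R_\Omega(t)|\leq C_{d,\epsilon}\,P\sqrt t\,\biggl[\Bigl(\frac{\sqrt t}{r}\Bigr)^{1/2-\epsilon}+\Bigl(\frac{\sqrt t}{r}\Bigr)^{d-1}\biggr],
$$
where $C_{d,\epsilon}$ depends only on $d$ and $\epsilon$.
\end{theorem}

Our purpose is to give a short proof of this theorem. The argument also raises the exponent $1/2-\epsilon$ to $1$.

\begin{theorem}\label{thm:main}
For every $t>0$,
$$
-\frac{d-1}{2}\,\frac{Pt}{r}\leq \mathcal R_\Omega(t)\leq C_d\,P\sqrt t\,\biggl[\frac{\sqrt t}{r}+\Bigl(\frac{\sqrt t}{r}\Bigr)^{d-1}\biggr],
$$
where $C_d$ depends only on $d$.
\end{theorem}

Theorem~\ref{thm:FL} follows, since $\tau\leq\tau^{1/2-\epsilon}$ for $0<\tau\leq1$ and $\tau\leq\tau^{d-1}$ for $\tau\geq1$. Neither exponent in the upper bound can be improved. Indeed, for the cube $Q=(0,1)^d$ Poisson summation gives
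$$
(4\pi t)^{d/2}\Tr(e^{t\Delta_Q})=\Bigl(\sqrt{\pi t}+\sum_{n\in\mathbb Z}e^{-n^2/t}\Bigr)^d\geq(1+\sqrt{\pi t})^d\,,
$$
so that $\mathcal R_Q(t)\geq\max\{\pi t,(\pi t)^{d/2}\}$ for all $t>0$.

The proof in \cite{FL}, the only earlier one known to us, is a quantitative version of Brown's. It selects boundary points near which $\partial\Omega$ is almost flat and compares the heat kernel there with that of a half-space. The difference solves a Neumann problem, which is analyzed by a dyadic decomposition of the boundary data and Nash--Moser regularity theory. The bulk and large times are treated separately. That method also applies to Lipschitz sets, about which we prove nothing. For convex sets, we observe that the boundary data has a sign once the half-space is chosen correctly, and this makes it unnecessary to estimate the data at all.

\subsection{Bounds on the heat kernel}

Let $k_\Omega(t,x,y)$ be the integral kernel of $e^{t\Delta_\Omega}$. As on any bounded Lipschitz domain, it is nonnegative, symmetric and continuous on $(0,\infty)\times\Omega\times\Omega$, it satisfies
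\begin{equation}\label{eq:basic}
\int_\Omega k_\Omega(t,x,y)\,dy=1\,,\qquad \int_\Omega k_\Omega(t/2,x,y)^2\,dy=k_\Omega(t,x,x)\,,
\end{equation}
and $\Tr(e^{t\Delta_\Omega})=\int_\Omega k_\Omega(t,x,x)\,dx$; see \cite{Davies} for background.

Given $x\in\Omega$, choose $x_0\in\partial\Omega$ with $|x-x_0|=d_\Omega(x)$ and put
$$
H_x:=\{y\in\R^d:(y-x_0)\cdot(x-x_0)>0\}\,,\qquad x^*:=2x_0-x\,.
$$
A hyperplane supporting $\Omega$ at $x_0$ also supports the ball $B_{d_\Omega(x)}(x)$ there, so it equals $\partial H_x$. Hence $\Omega\subset H_x$. With $g_t(z):=(4\pi t)^{-d/2}e^{-|z|^2/(4t)}$, the Neumann heat kernel of $H_x$ with pole at $x$ is
\begin{equation}\label{eq:halfspace}
k_{H_x}(t,x,y)=g_t(y-x)+g_t(y-x^*)\,.
\end{equation}
At $y=x$ it takes the value $(4\pi t)^{-d/2}(1+e^{-d_\Omega(x)^2/t})$. We measure the difference between $\Omega$ and $H_x$, as seen from $x$, by the Gaussian probability measure
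$$
\gamma_{t,x}(A):=\int_A g_{t/2}(y-x)\,dy=(2\pi t)^{-d/2}\int_A e^{-|y-x|^2/(2t)}\,dy\,.
$$

\begin{theorem}\label{thm:kernel}
For all $x\in\Omega$ and $t>0$,
$$
0\leq(4\pi t)^{d/2}k_\Omega(t,x,x)-1-e^{-d_\Omega(x)^2/t}\leq 2^{d+2}\,\frac{\gamma_{t,x}(H_x\setminus\Omega)}{\gamma_{t,x}(\Omega)}\,.
$$
\end{theorem}

The idea is as follows. We show that $k_\Omega(t,x,\cdot)\geq k_{H_x}(t,x,\cdot)$ in $\Omega$. Both kernels have mass one, so their distance in $L^1(\Omega)$ is exactly the mass that the second one puts on $H_x\setminus\Omega$. The second identity in \eqref{eq:basic} converts this into a bound on the diagonal, given a rough bound on $\sup_y k_\Omega(t,x,y)$. For the latter we use, like \cite{FL}, an estimate of Li and Yau \cite{LiYau}. Apart from textbook facts, this is the only result that we quote.

The comparison of the two kernels is an instance of domain monotonicity for Neumann heat kernels. Such monotonicity fails for general pairs of convex sets \cite{BassBurdzy}, but it was proved under various geometric hypotheses by Chavel \cite{Chavel}, Kendall \cite{Kendall} and Hsu \cite{Hsu}; see also \cite{Pascu}. We do not know of a reference for the case needed here. The method, comparison with an explicit subsolution, is classical \cite{CheegerYau,Chavel}. For Dirichlet conditions, where domain monotonicity always holds, a uniform heat trace bound in smooth convex sets goes back to van den Berg \cite{vdB}.

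In Section~\ref{sec:trace} we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:kernel}, which is then proved in Sections~\ref{sec:apriori}--\ref{sec:proof}. Three elementary geometric lemmas are proved in the appendix.

\section{From the heat kernel to its trace}\label{sec:trace}

We write $B_s:=B_s(0)$ and $\Omega_s:=\{x\in\Omega:d_\Omega(x)>s\}$. The outer unit normal, defined almost everywhere on $\partial\Omega$, is denoted by $\nu$.

\subsection{Integrating the error term}

We first integrate the numerator in Theorem~\ref{thm:kernel}. It is a difference of two terms whose integrals agree to leading order.

\begin{lemma}\label{lem:numerator}
For all $t>0$,
$$
\int_\Omega\gamma_{t,x}(H_x\setminus\Omega)\,dx\leq\frac{d-1}{4}\,\frac{Pt}{r}\,.
$$
\end{lemma}

\begin{proof}
Let $\psi(s):=(2\pi t)^{-1/2}\int_s^\infty e^{-\sigma^2/(2t)}\,d\sigma$. Since $\Omega\subset H_x$ and $\dist(x,\partial H_x)=d_\Omega(x)$,
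$$
\gamma_{t,x}(H_x\setminus\Omega)=\gamma_{t,x}(\Omega^c)-\psi(d_\Omega(x))\,.
$$
In particular, the left side is independent of the choice of $x_0$ and continuous in $x$. By Fubini's theorem and Lemma~\ref{lem:translate},
\begin{equation}\label{eq:content}
\begin{aligned}
\int_\Omega\gamma_{t,x}(\Omega^c)\,dx&=\int_{\R^d}g_{t/2}(z)\,|\{x\in\Omega:x+z\notin\Omega\}|\,dz\\
&\leq\int_{\partial\Omega}\int_{\R^d}g_{t/2}(z)\,(z\cdot\nu)_+\,dz\,d\Haus^{d-1}=P\sqrt{\frac{t}{2\pi}}\,.
\end{aligned}
\end{equation}
(This bound on the heat content is well known; see \cite{Ledoux}.) On the other hand, $\int_0^\infty\psi(s)\,ds=\sqrt{t/(2\pi)}$ and $\int_0^\infty s\psi(s)\,ds=t/4$, so Lemma~\ref{lem:parallel} gives
$$
\int_\Omega\psi(d_\Omega(x))\,dx\geq P\sqrt{\frac{t}{2\pi}}-\frac{d-1}{4}\,\frac{Pt}{r}\,.
$$
Subtracting this from \eqref{eq:content} proves the lemma.
\end{proof}

The denominator $\gamma_{t,x}(\Omega)$ can be small, for instance near a sharp corner. To handle this we borrow the splitting of $\Omega$ from the proof of \cite[Proposition A.6]{FL}, with Fubini's theorem in place of the covering argument used there.

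\begin{proposition}\label{prop:quotient}
There is a constant $C_d$ such that, for all $t>0$,
$$
\int_\Omega\frac{\gamma_{t,x}(H_x\setminus\Omega)}{\gamma_{t,x}(\Omega)}\,dx\leq C_d\,P\sqrt t\,\biggl[\frac{\sqrt t}{r}+\Bigl(\frac{\sqrt t}{r}\Bigr)^{d-1}\biggr].
$$
\end{proposition}

\begin{proof}
Put $\rho:=\sqrt t$ and $c_d:=e^{-8}(2\pi)^{-d/2}|B_1|$. On $B_{4\rho}(x)$ the density of $\gamma_{t,x}$ is at least $c_d/|B_\rho|$. Therefore
\begin{equation}\label{eq:denominator}
\gamma_{t,x}(\Omega)\geq c_d\,\frac{|\Omega\cap B_\rho(z)|}{|B_\rho|}\qquad\text{whenever }|x-z|<3\rho\,.
\end{equation}
Let $E:=\Omega\setminus(\Omega_\rho+B_{3\rho})$, so that $E=\Omega$ if $\Omega_\rho$ is empty. For $x\in\Omega\setminus E$ we can take $z\in\Omega_\rho$ in \eqref{eq:denominator} and find $\gamma_{t,x}(\Omega)\geq c_d$. By Lemma~\ref{lem:numerator}, the integral over $\Omega\setminus E$ is at most $(d-1)Pt/(4c_dr)$.

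On $E$ we bound the numerator by $1$. By Fubini's theorem and \eqref{eq:denominator},
$$
\int_E\frac{dx}{\gamma_{t,x}(\Omega)}=\int_{E+B_\rho}\biggl(\frac1{|B_\rho|}\int_{E\cap B_\rho(z)}\frac{dx}{\gamma_{t,x}(\Omega)}\biggr)dz\leq\frac{|E+B_\rho|}{c_d}\,.
$$
Since $E+B_\rho\subset(\Omega+B_\rho)\setminus(\Omega_\rho+B_{2\rho})$, Lemma~\ref{lem:corners} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We have
\begin{align*}
\mathcal R_\Omega(t)&=\int_\Omega\Bigl((4\pi t)^{d/2}k_\Omega(t,x,x)-1-e^{-d_\Omega(x)^2/t}\Bigr)\,dx\\
&\quad+\biggl(\int_\Omega e^{-d_\Omega(x)^2/t}\,dx-\frac{\sqrt{\pi t}}2\,P\biggr).
\end{align*}
By Theorem~\ref{thm:kernel}, the first term is nonnegative and at most $2^{d+2}$ times the integral in Proposition~\ref{prop:quotient}. By Lemma~\ref{lem:parallel} with $\phi(s)=e^{-s^2/t}$, the second term lies between $-(d-1)Pt/(2r)$ and $0$. \qed

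\section{An a priori bound on the heat kernel}\label{sec:apriori}

We use the gradient estimate of Li and Yau \cite[Theorem 1.1]{LiYau} in the following form. If $D\subset\R^d$ is a bounded convex domain with smooth boundary and $u$ is a positive solution of $\partial_tu=\Delta u$ on $(0,\infty)\times\overline D$ with Neumann boundary conditions, then $w:=\log u$ satisfies
\begin{equation}\label{eq:LY}
|\nabla w|^2-\partial_tw\leq\frac d{2t}\,.
\end{equation}
This comes from the maximum principle: the left side $F=-\Delta w$ obeys $(\partial_t-\Delta-2\nabla w\cdot\nabla)F=-2|\nabla^2w|^2\leq-\frac2dF^2$, and $\partial_\nu F\leq0$ by convexity.

The following consequence is standard. We include the derivation because $\Omega$ need not be smooth.

\begin{lemma}\label{lem:LY}
For all $x,y\in\Omega$ and $t>0$,
$$
k_\Omega(t,x,y)\int_\Omega e^{-|x-z|^2/(4t)}\,dz\leq2^{d/2}\,.
$$
\end{lemma}

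\begin{proof}
It suffices to show that, for $0\leq f\in C_c^\infty(\Omega)$ with $\int f=1$,
\begin{equation}\label{eq:LYf}
(e^{t\Delta_\Omega}f)(x)\int_\Omega e^{-|x-z|^2/(4t)}\,dz\leq2^{d/2}\,.
\end{equation}

\emph{Step 1. Smooth sets.} Suppose that $\partial\Omega$ is smooth and let $u(t):=e^{t\Delta_\Omega}f$. For $z\in\Omega$, put $v:=(z-x)/t$. By \eqref{eq:LY}, for $t\leq s\leq 2t$,
$$
\frac{d}{ds}\,w(s,x+(s-t)v)\geq|\nabla w|^2+v\cdot\nabla w-\frac d{2s}\geq-\frac{|v|^2}4-\frac d{2s}\,.
$$
Hence $u(t,x)\,e^{-|x-z|^2/(4t)}\leq2^{d/2}u(2t,z)$, and integration in $z$ gives \eqref{eq:LYf}.

\emph{Step 2. General sets.} Exhaust $\Omega$ by smooth convex domains $D_1\subset D_2\subset\ldots$ containing $\supp f$, and fix $T>0$. Extend $u_n(t):=e^{t\Delta_{D_n}}f$ and its gradient by zero to $\Omega$. By the energy identity both are bounded in $L^2((0,T)\times\Omega)$, so they converge weakly along a subsequence. Every compact subset of $\Omega$ lies in some $D_n$, so the limits are a function $u\in L^2((0,T);H^1(\Omega))$ and its gradient. For $\varphi\in H^1(\Omega)$ and $\eta\in C^1_c([0,T))$, the identity
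$$
\int_0^T\!\!\int_\Omega\bigl(\eta\,\nabla u_n\cdot\nabla\varphi-\eta'u_n\varphi\bigr)\,dx\,dt=\eta(0)\int_\Omega f\varphi\,dx
$$
passes to the limit. Taking for $\varphi$ the eigenfunctions of $-\Delta_\Omega$ shows that $u(t)=e^{t\Delta_\Omega}f$. By Step 1, $u_n(t,x)\int_{D_m}e^{-|x-z|^2/(4t)}\,dz\leq2^{d/2}$ for $n\geq m$, and weak limits preserve this inequality. Letting $m\to\infty$, we obtain \eqref{eq:LYf} for almost all $(t,x)$, and then for all $(t,x)$ by continuity.
\end{proof}

\section{Comparison with a supporting half-space}\label{sec:comparison}

The next proposition is the main point of the paper.

\begin{proposition}\label{prop:comparison}
For all $x,y\in\Omega$ and $t>0$,
$$
k_\Omega(t,x,y)\geq k_{H_x}(t,x,y)\,.
$$
\end{proposition}

\begin{proof}
Fix $x$ and let $h_s(y):=g_s(y-x)+g_s(y-x^*)$ for $s>0$ and $y\in\R^d$.

\emph{Step 1. The sign of the normal derivative.} Since $y-x^*=2(y-x_0)-(y-x)$,
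$$
-2s\,\nabla h_s(y)=\bigl(g_s(y-x)-g_s(y-x^*)\bigr)\,(y-x)+2g_s(y-x^*)\,(y-x_0)\,.
$$
Let $y\in\partial\Omega$ be a point where $\nu(y)$ exists. As $y\in\overline{H_x}$, we have $|y-x|\leq|y-x^*|$, so both scalar coefficients on the right are nonnegative. As $x$ and $x_0$ belong to the convex set $\overline\Omega$, both $(y-x)\cdot\nu(y)$ and $(y-x_0)\cdot\nu(y)$ are nonnegative. Thus
\begin{equation}\label{eq:sign}
\nu\cdot\nabla h_s\leq0\qquad\text{almost everywhere on }\partial\Omega\,.
\end{equation}

\emph{Step 2. The comparison.} Let $0\leq f\in C_c^\infty(\Omega)$, $u(s):=e^{s\Delta_\Omega}f$ and
$$
I(s):=\int_\Omega u(t-s)\,h_s\,dy\qquad\text{for }0<s\leq t\,.
$$
The function $u(t-s)$ is nonnegative and lies in $H^1(\Omega)$, so it has a nonnegative boundary trace. By the definition of $\Delta_\Omega$, the equation $\partial_sh_s=\Delta h_s$, the divergence theorem on Lipschitz domains and \eqref{eq:sign},
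\begin{align*}
I'(s)&=\int_\Omega\bigl(\nabla u(t-s)\cdot\nabla h_s+u(t-s)\,\Delta h_s\bigr)\,dy\\
&=\int_{\partial\Omega}u(t-s)\,\nu\cdot\nabla h_s\,d\Haus^{d-1}\leq0\,.
\end{align*}
Moreover, $I(s)\to u(t,x)$ as $s\to0$, because $u$ is bounded, $u$ is continuous at $(t,x)$, and $x^*\notin\overline\Omega$. Consequently,
$$
\int_\Omega h_t(y)f(y)\,dy=I(t)\leq u(t,x)=\int_\Omega k_\Omega(t,x,y)f(y)\,dy\,.
$$
Since $f$ is arbitrary and both kernels are continuous, the claim follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:kernel}}\label{sec:proof}

The lower bound is Proposition~\ref{prop:comparison} with $y=x$. For the upper bound, abbreviate $k:=k_\Omega(t/2,x,\cdot)$ and $h:=k_{H_x}(t/2,x,\cdot)$. The identities \eqref{eq:basic} also hold in the half-space $H_x$. The first of them, together with the bound $h(y)\leq2g_{t/2}(y-x)$ for $y\in H_x$, gives
$$
\int_\Omega(k-h)\,dy=\int_{H_x\setminus\Omega}h\,dy\leq2\,\gamma_{t,x}(H_x\setminus\Omega)\,.
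$$
By Proposition~\ref{prop:comparison} we have $0\leq h\leq k$ in $\Omega$, so the second identity gives
\begin{align*}
k_\Omega(t,x,x)-k_{H_x}(t,x,x)&=\int_\Omega k^2\,dy-\int_{H_x}h^2\,dy\\
&\leq\int_\Omega(k+h)(k-h)\,dy\leq4\,\gamma_{t,x}(H_x\setminus\Omega)\,\sup_\Omega k\,.
\end{align*}
Finally, Lemma~\ref{lem:LY} at time $t/2$ says that $\sup_\Omega k\leq(\pi t)^{-d/2}/\gamma_{t,x}(\Omega)$. Multiplying by $(4\pi t)^{d/2}$ completes the proof. \qed

\appendix

\section{Tools from convex geometry}

We use the coarea formula and two classical facts about bounded convex sets \cite{Schneider}. First, the perimeter is monotone under inclusion. Second, for a unit vector $e$, the orthogonal projection of $\Omega$ onto $e^\perp$ has $(d-1)$-dimensional measure $\int_{\partial\Omega}(e\cdot\nu)_+\,d\Haus^{d-1}$ (Cauchy's projection formula). We choose the origin so that $B_r\subset\Omega$.

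\begin{lemma}\label{lem:translate}
For all $z\in\R^d$,
$$
|\{x\in\Omega:x+z\notin\Omega\}|\leq\int_{\partial\Omega}(z\cdot\nu)_+\,d\Haus^{d-1}\,.
$$
\end{lemma}

\begin{proof}
Let $z\neq0$. By convexity, each line parallel to $z$ meets the set on the left in an interval of length at most $|z|$. Apply Fubini's theorem and Cauchy's formula with $e=z/|z|$.
\end{proof}

The lower bound in \eqref{eq:inner} below is a linearized form of an inequality in \cite{Larson}.

\begin{lemma}\label{lem:parallel}
For all $s>0$,
\begin{equation}\label{eq:inner}
\Bigl(1-\frac{(d-1)s}{r}\Bigr)P\leq\Haus^{d-1}(\partial\Omega_s)\leq P\,.
\end{equation}
Consequently, for every integrable Borel function $\phi\colon(0,\infty)\to[0,\infty)$,
\begin{equation}\label{eq:coarea}
0\leq P\int_0^\infty\phi(s)\,ds-\int_\Omega\phi(d_\Omega(x))\,dx\leq\frac{(d-1)P}{r}\int_0^\infty s\,\phi(s)\,ds\,.
\end{equation}
\end{lemma}

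\begin{proof}
For $s\geq r$ the set $\Omega_s$ is empty, and \eqref{eq:inner} holds because $d\geq2$. Let $s<r$. Since $d_\Omega$ is concave on $\Omega$, the set $\Omega_s$ is convex and $\partial\Omega_s=\{d_\Omega=s\}$. By convexity, $(1-s/r)\Omega+(s/r)B_r\subset\Omega$, and therefore $(1-s/r)\Omega\subset\Omega_s\subset\Omega$. Monotonicity of the perimeter and Bernoulli's inequality give \eqref{eq:inner}. Since $|\nabla d_\Omega|=1$ almost everywhere in $\Omega$, the coarea formula yields
$$
\int_\Omega\phi(d_\Omega(x))\,dx=\int_0^\infty\phi(s)\,\Haus^{d-1}(\partial\Omega_s)\,ds\,,
$$
and \eqref{eq:coarea} follows.
\end{proof}

The last lemma is modeled on the volume comparison in the proof of \cite[Proposition A.6]{FL}.

\begin{lemma}\label{lem:corners}
There is a constant $C_d$ such that, for all $\rho>0$,
$$
|(\Omega+B_\rho)\setminus(\Omega_\rho+B_{2\rho})|\leq C_d\,P\rho\,\Bigl[\frac\rho r+\Bigl(\frac\rho r\Bigr)^{d-1}\Bigr].
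$$
\end{lemma}

\begin{proof}
Put $\tau:=\rho/r$. If $K$ is bounded, open and convex, the coarea formula for $\dist(\cdot,K)$ and monotonicity of the perimeter give
$$
s\,\Haus^{d-1}(\partial K)\leq|K+B_s|-|K|\leq s\,\Haus^{d-1}(\partial(K+B_s))\,.
$$
This is trivially true also for empty $K$. As $\Omega+B_\rho\subset\Omega+\tau\Omega=(1+\tau)\Omega$, the upper bound implies
$$
|\Omega+B_\rho|\leq|\Omega|+P\rho\,(1+\tau)^{d-1}\,.
$$
By \eqref{eq:coarea} we have $|\Omega_\rho|\geq|\Omega|-P\rho$, so the lower bound and \eqref{eq:inner} imply
$$
|\Omega_\rho+B_{2\rho}|\geq|\Omega|-P\rho+2P\rho\,\bigl(1-(d-1)\tau\bigr)\,.
$$
Since $\Omega_\rho+B_{2\rho}\subset\Omega+B_\rho$, the volume in question is at most
\begin{equation*}
P\rho\,\bigl[(1+\tau)^{d-1}-1+2(d-1)\tau\bigr]\leq C_d\,P\rho\,(\tau+\tau^{d-1})\,.\qedhere
\end{equation*}
\end{proof}

\end{document}
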